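# The exact gap between inverse engineering and optimal control in shortcuts to adiabaticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely inverse engineering (IE) can approach optimal control theory (OCT) when every boundary condition is kept exactly. For a class of nonlinear systems, the best polynomial protocol of degree $N$ exceeds the minimum energy, or the minimum time, by an explicit constant over $N^2$ to leading order. We also find the leading energy excess of the best protocol of any shape at a large given slew rate. Three examples are worked out: trap decompression, atomic transport, and spin rotation with dissipation. For transport we obtain closed formulas at finite $N$.

## I. Introduction

Shortcuts to adiabaticity reproduce the outcome of a slow transformation in a short time and are now used on many quantum platforms [1]. Inverse engineering is the most direct of these methods. One interpolates a dynamical variable between boundary conditions, usually with a polynomial, and reads off the control from the equation of motion [2,3].

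Optimal control theory starts from a cost instead. It provides benchmarks for trap decompression [4,5], transport [6] and dissipative spin rotations [7], but its controls generally contain jumps or impulses [8]. Smoother solutions have been obtained by adding boundary conditions [9] or by bounding derivatives of the control [10]. Optimizing the free coefficients of a polynomial remains a standard design tool [11].

Zhang, Chen and Guéry-Odelin [12] compared IE and OCT on the three problems above. For selected parameters they found ansätze within one percent of the optimal energy, and they observed that polynomials converge slowly. Their best ansätze, however, relax the boundary conditions. The derivative conditions are dropped for cooling, and the hyperbolic functions used for transport and spin flip reach their end values only approximately. Convergence rates are known for pseudospectral schemes [13] and for piecewise constant pulses [14]. To our knowledge, the sharp gap between OCT and IE with exact boundary conditions has not been determined.

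In this article, we compute this gap, with matching upper and lower bounds. Section II proves one law for energy costs and one for the minimum time. Sections III–V apply them to the three problems of Ref. [12], for arbitrary physical parameters. Our tools are classical results on orthogonal polynomials [15], Vaaler's extremal function [16], and Freud's one-sided approximation theorem [17].

## II. The price of a smooth protocol

The duration is denoted by $T$, the $L^2$ norm by $\|\cdot\|$, and the Legendre polynomials by $P_l$. The letters $c$ and $C$ stand for positive constants independent of the large parameter.

### A. Energy minimization

Suppose that the control has been expressed through a variable $q(t)$ and its first $m$ derivatives, and that the cost becomes

$$
J[q]=\int_0^T\Big[\tfrac12M\,(q^{(m)})^2+L_1\,q^{(m)}+L_0\Big]dt .
$$

Here $M>0$, $L_1$ and $L_0$ are smooth functions of $(t,q,\dots,q^{(m-1)})$. OCT fixes $q,\dots,q^{(m-1)}$ at both ends, and possibly also the value of an integral $\int G(q)\,dt$ with $G$ smooth.

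We assume that the optimum $q_*$, of cost $J_*$, is smooth, unique and nondegenerate in the following sense. For some multiplier $\lambda$ (zero if there is no integral constraint), $J_\lambda=J+\lambda\int G\,dt$ satisfies

$$
J_\lambda[q_*+\eta]-J_\lambda[q_*]\ge c\,\min\big(1,\|\eta^{(m)}\|^2\big) \tag{1}
$$

for every trajectory $q_*+\eta$ obeying the $2m$ end conditions. If there is an integral constraint, we also assume $G'(q_*)\not\equiv0$.

IE prescribes $k\ge1$ further derivatives, $q^{(m)},\dots,q^{(m+k-1)}$, at each end. Let $\Delta_0$ and $\Delta_f$ be the prescribed end values of $q^{(m)}$ minus those of $q_*^{(m)}$. Let $M_0$ and $M_f$ be the end values of $M$.

**Theorem 1.** *Among trajectories satisfying all these conditions, let $J_N$ be the infimum of the cost over polynomials of degree at most $N$. Let $J^S$ be the infimum over all smooth functions with slew rate $|q^{(m+1)}|\le S$. Then*

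$$
\lim_{N\to\infty}N^2(J_N-J_*)=\frac{k^2T}{2}\big(M_0\Delta_0^2+M_f\Delta_f^2\big), \tag{2}
$$

$$
\lim_{S\to\infty}S\,(J^S-J_*)=\frac16\big(M_0|\Delta_0|^3+M_f|\Delta_f|^3\big). \tag{3}
$$

The proof has three steps.

#### 1. Reduction to the two ends

Write $\Lambda=N^2$ or $\Lambda=S$, and $r=\eta^{(m)}$. Consider a sequence of trajectories with $\Lambda\|r\|^2$ bounded. By Eq. (1), this includes every admissible sequence with $\Lambda(J-J_*)$ bounded.

Along a subsequence, $\sqrt\Lambda\,\eta$ converges weakly in $H^m$ to some $\zeta$, and its derivatives of order below $m$ converge uniformly. We may also assume that the measures $\Lambda r^2dt$ converge weakly to some $\nu$. By lower semicontinuity, $\nu'=\nu-(\zeta^{(m)})^2dt$ is nonnegative.

The first variation of $J_\lambda$ vanishes at $q_*$. Its quadratic term $Q$ is nonnegative, and the remainder is $O(\|r\|^3)$. Hence

$$
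\Lambda\big(J_\lambda[q_*+\eta]-J_\lambda[q_*]\big)\to Q[\zeta]+\tfrac12\!\int\! M\,d\nu'
\ \ge\ \tfrac12\big[M_0\,\nu(\{0\})+M_f\,\nu(\{T\})\big]. \tag{4}
$$

If $\nu$ is carried by the two ends, then $\zeta=0$ and equality holds.

In that case an integral constraint is violated by at most $o(\Lambda^{-1/2})$. Fix a polynomial $\psi$ vanishing to order $m+k$ at both ends, with $\int G'(q_*)\psi\,dt\ne0$. By the intermediate value theorem, adding an $o(\Lambda^{-1/2})$ multiple of $\psi$ restores the constraint, and it does not change $\nu$. It therefore suffices to find the least possible end masses and to attain them with no mass elsewhere.

#### 2. Polynomial protocols

Rescale time so that $T=1$. Since $q_*$ is smooth, we can replace it by a polynomial of degree $N$ with the same end derivatives up to order $m+k-1$ and a $C^m$ error $O(N^{-2})$. This does not affect $\nu$, and $r$ becomes a polynomial with fixed end data.

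The orthonormal polynomials $e_l=\sqrt{2l+1}\,P_l(2t-1)$ satisfy

$$
e_l^{(j)}(1)=(-1)^{l+j}e_l^{(j)}(0)=\sqrt{2l+1}\,\frac{(l+j)!}{j!\,(l-j)!}.
$$

On polynomials of degree $N+O(1)$, consider the $2k$ linear forms

$$
(-1)^jj!\,N^{-2j-1}r^{(j)}(0),\qquad j!\,N^{-2j-1}r^{(j)}(1),\qquad 0\le j<k .
$$

The entries of their Gram matrix that couple opposite ends are alternating sums of size $O(1/N)$. The other entries tend to $\int_0^12x^{2i+2j+1}dx=1/(i+j+1)$. The limit thus consists of two $k\times k$ Hilbert matrices. The first diagonal entry of the inverse Hilbert matrix is $k^2$ [18].

Multiplied by $N$, the prescribed values of the forms tend to $(\Delta_0,0,\dots,0)$ and $(\Delta_f,0,\dots,0)$. The least squared norm is the quadratic form of the inverse Gram matrix evaluated on these data, so

$$
N^2\min\|r\|^2\to k^2(\Delta_0^2+\Delta_f^2). \tag{5}
$$

Apply this bound to $(1-t)^ir$, with $i\ge1$ fixed. It gives $\int(1-t)^{2i}d\nu\ge k^2\Delta_0^2$. Letting $i\to\infty$ yields $\nu(\{0\})\ge k^2\Delta_0^2$. Similarly, $\nu(\{1\})\ge k^2\Delta_f^2$.

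Conversely, Eq. (5) is unchanged if only $e_m,\dots,e_{N-m}$ are used. The minimizer is then orthogonal to polynomials of degree below $m$, so its $m$-fold integral preserves the $2m$ end conditions. Its total limiting mass equals the sum of the two lower bounds, which leaves no mass elsewhere. Restoring $T$ in Eq. (4) proves Eq. (2).

#### 3. Protocols of arbitrary shape

The slew bound gives $|r(t)|\ge|\Delta_0|-(S+C)t$. Hence $\nu(\{0\})\ge|\Delta_0|^3/3$, and likewise at $T$.

For the converse, fix $\epsilon>0$. Take a smooth cutoff $\chi$ that equals 1 near 0, vanishes beyond 1, and satisfies $|\chi'|\le1+\epsilon$. Near $t=0$ set

$$
r(t)=R_0(t)\,\chi(t/t_r),\qquad t_r=(1+2\epsilon)(|\Delta_0|+\epsilon)/S, \tag{6}
$$

where $R_0$ is the Taylor polynomial carrying the required end data of $r$. Proceed in the same way at $T$.

The first $m$ moments of $r$ are $O(1/S)$. Cancel them with $O(1/S)$ multiples of fixed smooth functions supported inside $(0,T)$. For large $S$ the slew bound holds, and $\int_0^1\chi^2\le(1+\epsilon)^2/3$. Letting $S\to\infty$ and then $\epsilon\to0$ proves Eq. (3). ∎

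For fixed $\epsilon$, Eq. (6) gives a family with the single parameter $S$. It meets all the conditions exactly and comes arbitrarily close to the OCT cost.

### B. Time minimization

We now consider a transfer from rest at $q_0$ to rest at $q_f>q_0$ under

$$
\ddot q=(1-w)F_-(q)+wF_+(q),\qquad 0\le w\le1,
$$

where $F_\pm$ are smooth and $g=F_+-F_->0$. We assume:

1. For bounded times, trajectories remain in a compact subset of the state space.
2. The time-optimal control is unique. It equals 1 on $(0,t_1)$ and 0 on $(t_1,T_*)$, and $\dot q_*>0$ on $(0,T_*)$.
3. $F_-\le0\le F_+$ on $[q_0,q_f]$, with $F_+(q_0)>0$ and $F_-(q_f)<0$.

**Theorem 2.** *Let $T_N$ be the infimum of the durations of admissible polynomial trajectories of degree at most $N$ with $\ddot q(0)=\ddot q(T)=0$. Then*

$$
\lim_{N\to\infty}N^2(T_N-T_*)=8T_*+\frac{\pi^2}{3}\,\kappa\,t_1(T_*-t_1),
\qquad \kappa=\frac{g(q_*(t_1))}{\dot q_*(t_1)} . \tag{7}
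$$

Each end thus costs a fraction $4/N^2$ of the duration, whatever the forces. The switch enters through $\kappa$, the jump in acceleration divided by the velocity.

#### 1. A formula for the delay

Take admissible transfers with $T\to T_*$. Compactness and uniqueness give weak convergence of $w$ to the optimal control. The convergence holds in $L^1$ because that control takes only the values 0 and 1. Hence $q\to q_*$ in $C^1$, and $\tau=\int_0^Tw\,dt\to t_1$.

Let $\bar q$ be the trajectory driven by the step $\mathbf 1_{t<\tau}$. Put $y=\bar q-q$ and $D=\mathbf 1_{t<\tau}-w$. Then

$$
\ddot y=Vy+g(q)D,
$$

where $V$ is the difference quotient between $q$ and $\bar q$ of $F_+$ before $\tau$, and of $F_-$ after $\tau$. The primitive $U=\int_0^tD$ is nonnegative and vanishes at $T$. Set

$$
\mu=\int_0^TU\,dt=\int_0^T|t-\tau|\,|D|\,dt .
$$

Integration by parts gives $\dot y=g(q)U+\int_0^t[Vy-g'(q)\dot qU]$. By Gronwall's lemma, $y$ and $\dot y(T)$ are $O(\mu)$.

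The function $p_*(t)=\dot q_*(t)\int_t^{t_1}\dot q_*^{-2}ds$ solves the linearized equation on both arcs and is $C^1$ at $t_1$. It satisfies $p_*\ddot q_*-\dot p_*\dot q_*=1$. Its only zero on $[0,T_*]$ is $t_1$, and

$$
\dot p_*(t_1)=-1/\dot q_*(t_1),\qquad p_*(0)F_+(q_0)=p_*(T_*)F_-(q_f)=1 . \tag{8}
$$

Define the endpoint map $\Phi(\tau,T)=(\bar q(T),\dot{\bar q}(T))$ and the linear form $\ell(x,v)=p_*(T_*)v-\dot p_*(T_*)x$. At $(t_1,T_*)$ we have $\ell(\partial_T\Phi)=1$. The vector $\partial_\tau\Phi$ is a nonzero multiple of $(p_*,\dot p_*)(T_*)$, so $\ell(\partial_\tau\Phi)=0$. Thus $\Phi$ is locally invertible, and

$$
T-T_*=\ell\big(y(T),\dot y(T)\big)+O(\mu^2).
$$

Let $p$ solve $\ddot p=Vp$ with $p(\tau)=0$ and $\dot p(\tau)=\dot p_*(t_1)$. Then $p\to p_*$ in $C^1$. In particular $p$ has the sign of $\tau-t$, and $|p|\ge c|t-\tau|$. Since $(p\dot y-\dot py)(T)=\int pg(q)D\,dt\ge c\mu$, we obtain

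$$
T-T_*=[1+o(1)]\int_0^T|p|\,g(q)\,|D|\,dt . \tag{9}
$$

#### 2. Lower bound

Let $q$ have degree at most $N$, and put $n=\lceil N^{9/10}\rceil$. We may assume $T\to T_*$.

*The ends.* Since $F_+(q)=F_+(q_0)+O(t^2)$, the polynomial

$$
[F_+(q_0)+Ct^2-\ddot q(t)]\,(1-t/T)^n
$$

is nonnegative on $[0,T]$. Gauss–Radau quadrature exact to degree $2j$ has positive weights, and its weight at $t=0$ is $T/(j+1)^2$. The integral of this polynomial is therefore at least $[4T_*+o(1)]F_+(q_0)/N^2$.

For any small fixed $t_0$, the same integral is at most $\int_0^{t_0}g|D|\,dt+O(n^{-3})$. By Eq. (8), the interval $[0,t_0]$ contributes at least $[4T_*-O(t_0)-o(1)]/N^2$ to Eq. (9). The same holds at the other end.

*The switch.* Put $h=2\pi\sqrt{\tau(T-\tau)}/N$ and

$$
\phi_N(x)=\frac{\ddot q(\tau+hx)-F_-(q(\tau))}{g(q(\tau))}.
$$

The polynomials $\ddot q$ are uniformly bounded on $[0,T]$. The Bernstein–Walsh inequality then gives $|\phi_N(x)|\le Ce^{2\pi|\mathrm{Im}\,x|+o(1)}$ on compact subsets of $\mathbb C$. A subsequence converges to an entire function $\phi$ of exponential type at most $2\pi$. For real $x$ we have $w(\tau+hx)\to\phi(x)$, so $0\le\phi\le1$.

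Every such function satisfies

$$
\int_{\mathbb R}\Psi\,dx\ge\frac1{12},\qquad \Psi(x)=x\,[\phi(x)-\mathbf 1_{x<0}]\ge0 . \tag{10}
$$

To see this, assume that $\Psi$ is integrable. By the Paley–Wiener theorem and continuity, $\int\Psi e^{-2\pi i\xi x}dx=-1/(4\pi^2\xi^2)$ for $|\xi|\ge1$. The nonnegative function $\sum_l\Psi(x+l)$ therefore has the uniformly convergent Fourier series

$$
\int\Psi\,dx-\sum_{l\ne0}\frac{e^{2\pi ilx}}{4\pi^2l^2}.
$$

Evaluating this series at $x=0$ gives Eq. (10). This inequality is a real-line counterpart of a classical coefficient bound for bounded trigonometric polynomials [19].

Since $|p|g/h\to\kappa|x|$, Fatou's lemma shows that the switch contributes at least $[1+o(1)]\kappa h^2/12$. Adding the three contributions and letting $t_0\to0$ gives the lower bound in Eq. (7).

#### 3. A protocol that attains the bound

*Building blocks.* Vaaler's function [16],

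$$
H(x)=\frac{\sin^2\pi x}{\pi^2}\Big[\frac2x+\sum_{l\ne0}\frac{\operatorname{sgn}l}{(x-l)^2}\Big],
$$

is odd and entire of type $2\pi$. For $x>0$,

$$
1-H(x)=\frac{\sin^2\pi x}{\pi^2}\int_0^\infty e^{-xs}\Big(s\coth\frac s2-2\Big)ds .
$$

The last bracket lies between 0 and $\min(s,s^2/6)$. Hence $|H|\le1$, and both $H-\operatorname{sgn}x$ and $H'$ are $O(|x|^{-3})$. For $\phi=(1-H)/2$, the function $\Psi$ vanishes at the integers, so Eq. (10) is an equality.

Write $t=T\sin^2(\vartheta/2)$. Choose a trial switching time $\tau_0=T\sin^2(\vartheta_0/2)$, put $N'=N-2n$, and define

$$
v=\frac12\sum_{l\in\mathbb Z}\Big[H\Big(N'\frac{\vartheta+\vartheta_0+2\pi l}{2\pi}\Big)-H\Big(N'\frac{\vartheta-\vartheta_0+2\pi l}{2\pi}\Big)\Big].
$$

This function is even in $\vartheta$. By Poisson summation it is a polynomial in $t$ of degree at most $N'$. Its total variation is bounded, and on $[0,T]$ it equals $\frac12[1-H(N'(\vartheta-\vartheta_0)/2\pi)]+O(N^{-3})$. With $\sigma=N^{-5/2}$, the polynomial $\tilde w=\sigma+(1-2\sigma)v$ thus lies in $[\sigma/2,1-\sigma/2]$ for large $N$.

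For the ends, put $j=\lfloor N'/2\rfloor$ and

$$
K_0(t)=\Big(1-\frac tT\Big)^n\Big[\sum_{l=0}^j\frac{2l+1}{(j+1)^2}P_l\Big(1-\frac{2t}T\Big)\Big]^2,\qquad K_f(t)=K_0(T-t).
$$

Then $K_0(0)=1$, $0\le K_0\le(1-t/T)^n$, and $\int K_0\,dt\le T/(j+1)^2$. These bounds give $\int K_0\,d\vartheta=O(1/N)$. Bernstein's inequality in $L^1$ then shows that the total variation of $K_0$ is bounded.

*An auxiliary trajectory.* Let $z$ start from rest at $q_0$ and solve

$$
\ddot z=(1-\tilde w)F_-(z)+\tilde wF_+(z)-F_+(q_0)K_0-F_-(q_f)K_f .
$$

Its endpoint map is continuous in $(\tau_0,T)$ and tends uniformly to $\Phi$ near $(t_1,T_*)$. By Brouwer's theorem, we can choose $(\tau_0,T)\to(t_1,T_*)$ so that $z$ ends at rest at $q_f$.

*Conversion to a polynomial.* Freud's theorem [17] states that if $\ddot f$ has total variation $V_f$, then $f$ lies between two polynomials of degree at most $n$ whose difference has $\vartheta$-integral at most $CV_fn^{-3}$. Suppose that $f$ and $V_f$ are bounded. The difference is a nonnegative cosine polynomial, so it is uniformly $O(n^{-2})$. Markov's inequality, applied to differences of the approximants of degrees $n,n/2,n/4,\dots$, shows that their derivatives are $O(\ln n)$.

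The second derivatives of $F_\pm(z(t))$ have uniformly bounded variation. We can therefore choose such approximants $\Pi_+\le F_+(z)$ and $\Pi_-\ge F_-(z)$. Define $q$, starting from rest at $q_0$, by

$$
\ddot q=R-R(0)K_0-R(T)K_f,\qquad R=(1-\tilde w)\Pi_-+\tilde w\Pi_++t(T-t)(c_0+c_1t).
$$

It has degree at most $N$, and $\ddot q$ vanishes at both ends. Moreover, $R(0)=F_+(q_0)+O(n^{-2})$ and $R(T)=F_-(q_f)+O(n^{-2})$.

For $c_0=c_1=0$, the difference $\ddot q-\ddot z$ is $O(n^{-3})$ in $L^1$. Suitable $c_0,c_1=O(n^{-3})$ cancel its first two moments. Then $q$ reaches the target exactly, and $q-z=O(n^{-3})=o(\sigma)$.

*The control bounds.* The margin in $\tilde w$ now gives

$$
F_-(q)+c\sigma\le R\le F_+(q)-c\sigma .
$$

The term $-R(0)K_0$ is nonpositive, so it can only endanger the lower bound. It is exponentially small outside a short fixed interval $[0,t_0]$. On that interval $|R-R(0)|\le R(0)/2$. Markov's inequality gives $\dot v=O(1/N)$ there, so $\dot R=O(\ln N)$. Hence

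$$
\ddot q\ge R(0)\big(1-e^{-nt/T}\big)-\min\big\{Ct\ln N,\ R(0)/2\big\}\ge0 .
$$

Thus $q\ge q_0$ on $[0,t_0]$, and $F_-(q)\le0\le\ddot q$ by assumption 3. The other end is symmetric, so $q$ is admissible.

*The duration.* The control of $q$ satisfies $g(q)(w-v)=-R(0)K_0-R(T)K_f$, up to $O(\sigma)$ in $L^1$. Since $H$ is odd, $\tau-\tau_0=o(1/N)$. Equation (8) and dominated convergence then bound the integral in Eq. (9) by $[1+o(1)](8T_*/N^2+\kappa h^2/12)$. This proves Eq. (7). ∎

## III. Fast cooling by trap decompression

### A. Model and inverse engineering

A harmonic trap is opened from frequency $\omega_0$ to $\omega_f=\omega_0/\gamma^2$, with $\gamma>1$. We measure time in units of $1/\omega_0$ and put $u=\omega^2/\omega_0^2$. The scaling factor of the ground state obeys the Ermakov equation [2],

$$
\ddot b+ub=b^{-3},\qquad b(0)=1,\qquad b(T)=\gamma .
$$

IE requires the first $k$ derivatives of $b$ to vanish at both ends. The usual six boundary conditions correspond to $k=2$. The time-averaged potential energy is [4]

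$$
\overline{E}_p=\frac{\hbar\omega_0}{4T}J[b],\qquad J[b]=\int_0^T(\dot b^2+b^{-2})\,dt .
$$

### B. Optimal control theory

The solution of the Euler–Lagrange equation $\ddot b=-b^{-3}$ is [4]

$$
b_*^2=(1+Bt/T)^2-t^2,\qquad B=\sqrt{T^2+\gamma^2}-1 .
$$

Convexity of $b^{-2}$ gives $J[b_*+\eta]-J[b_*]\ge\|\dot\eta\|^2$, which implies Eq. (1). The end slopes are $B/T$ and $(\gamma^2-1-B)/(\gamma T)$.

For time minimization with $|u|\le1$, put $u=1-2w$, so that $F_\pm=b^{-3}\pm b$. The one-switch protocol is known [5,12]:

$$
t_1=\ln\gamma,\qquad T_*=\ln\gamma+\pi/4 .
$$

Theorem 2 requires it to be the unique global optimum, which we now verify. Define

$$
\cosh\rho=\tfrac12(b^2+\dot b^2+b^{-2}),\qquad Z=b\dot b+\tfrac i2(b^2-\dot b^2-b^{-2})=e^{i\varphi}\sinh\rho .
$$

The Ermakov equation becomes $\dot Z=2w\cosh\rho+2i(1-w)Z$, that is,

$$
\dot\rho=2w\cos\varphi,\qquad \dot\varphi=2(1-w)-2w\coth\rho\,\sin\varphi .
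$$

The bound $\dot\rho\le2$ gives assumption 1, and assumption 3 is immediate.

We may discard any initial stretch that ends at $\rho=0$. Integrating the equation for $Z$ then gives $0\le\varphi\le2t$ at small times, and the equation for $\varphi$ keeps it nonnegative afterwards. The quantity $\rho+\min(\varphi,\pi/2)$ grows at a rate of at most 2. At the target it equals $2\ln\gamma+\pi/2$. Hence $T\ge T_*$.

Equality forbids spending any time in $\pi/2\le\varphi\le\pi$. It also forces $w=0$ when $\varphi>0$, while staying at $\varphi=0$ requires $w=1$. This singles out the one-switch protocol, along which $\dot b>0$. Assumption 2 follows.

### C. Comparison between IE and OCT

Theorem 1, with $m=1$ and $M=2$, gives for every $\gamma$ and $T$

$$
\overline E_p^{(N)}-\overline E_p^{\rm OCT}\sim\frac{\hbar\omega_0}{4}\,\frac{k^2}{N^2T^2}\Big[B^2+\frac{(\gamma^2-1-B)^2}{\gamma^2}\Big].
$$

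Requiring a continuous trap frequency ($k=2$) therefore costs asymptotically four times the excess of a merely finite one ($k=1$).

On the first time-optimal arc $b^2=\cosh2t$, so $\kappa=2b/\dot b=2\coth(2\ln\gamma)$. Theorem 2 gives

$$
T_N-T_*\sim\frac1{N^2}\Big[2\pi+8\ln\gamma+\frac{\pi^3}{6}\,\frac{\gamma^4+1}{\gamma^4-1}\,\ln\gamma\Big].
$$

## IV. Fast transport in a moving trap

### A. Model and inverse engineering

An atom of mass $m_a$ is carried over a distance $d$ by a trap centered at $x_0(t)$. Its mean position obeys $\ddot x+\omega_0^2(x-x_0)=0$ and is at rest at both ends [3]. IE also sets $\ddot x,\dots,x^{(k+1)}$ to zero there. The usual six conditions now correspond to $k=1$. Apart from the zero-point term, the mean potential energy is

$$
\overline E_p=\frac{m_a}{2\omega_0^2T}\int_0^T\ddot x^2dt .
$$

### B. Optimal control theory

Put $s=1-2t/T$ and $a(s)=\ddot x$. The transport conditions read

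$$
\int_{-1}^1a\,ds=0,\qquad \int_{-1}^1s\,a\,ds=\frac{4d}{T^2}. \tag{11}
$$

They imply the known optima [6]. The energy is minimal for $a\propto s$, with $\overline E_p^{\rm OCT}=6m_ad^2/(\omega_0^2T^4)$, and Eq. (1) follows from orthogonality. Under the bound $|x-x_0|\le\delta$, the time is minimal only for $a=\omega_0^2\delta\operatorname{sgn}s$, with $T_*=2\sqrt{d/\delta}/\omega_0$.

### C. Comparison between IE and OCT

Replacing $a$ by its odd part preserves all the constraints and does not increase the energy. Even degrees therefore bring no improvement.

#### 1. Energy at every degree

For every $k\ge1$ and every odd $N\ge2k+3$,

$$
\frac{\overline E_p^{(N)}}{\overline E_p^{\rm OCT}}=\prod_{j=1}^k\frac{(N-2j+2)(N+2j-3)}{(N-2j-1)(N+2j)} . \tag{12}
$$

To prove this, write $a=s(1-y)^kf(y)$, where $y=s^2$ and $\deg f\le n=(N-2k-3)/2$. Use the scalar product on $[0,1]$ with weight $y^{1/2}(1-y)^{2k}$. By Eq. (11),

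$$
\frac{\overline E_p^{\rm OCT}}{\overline E_p^{(N)}}=\frac32\max_f\frac{\langle(1-y)^{-k},f\rangle^2}{\langle f,f\rangle}=\frac32\sum_{i=0}^n\frac{d_i^2}{h_i}.
$$

Here $d_i=\langle(1-y)^{-k},f_i\rangle$ and $h_i=\langle f_i,f_i\rangle$, for the Jacobi polynomials $f_i=P_i^{(2k,1/2)}(2y-1)$. The optimal protocol is $f\propto\sum_id_if_i/h_i$. Rodrigues' formula and integration by parts give

$$
d_i=\frac{k\,\Gamma(i+k)\Gamma(i+\frac32)}{i!\,\Gamma(i+k+\frac52)},\qquad
h_i=\frac{(i+2k)!\,\Gamma(i+\frac32)}{(2i+2k+\frac32)\,i!\,\Gamma(i+2k+\frac32)} .
$$

Define $\mathcal S_{-1}=0$ and

$$
\mathcal S_i=\frac{[(i+k)!]^2\,\Gamma(i+\frac52)\,\Gamma(i+2k+\frac52)}{i!\,(i+2k)!\,\Gamma(i+k+\frac52)^2}.
$$

With $X=i+k$ and $Y=X+\frac32$, the identity $X^2(Y^2-k^2)-(X^2-k^2)Y^2=k^2(Y^2-X^2)$ shows that $\mathcal S_i-\mathcal S_{i-1}=3d_i^2/(2h_i)$. The sum telescopes to $\mathcal S_n$, which is the reciprocal of Eq. (12).

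At large $N$, Eq. (12) equals $1+6k^2/N^2+O(N^{-3})$, in agreement with Theorem 1. For $k=1$ it reduces to

$$
\frac{\overline E_p^{(N)}}{\overline E_p^{\rm OCT}}=1+\frac6{(N-3)(N+2)} .
$$

The ratios 1.42, 1.16 and 1.018 reported in Ref. [12] for $N=5,7,19$ are thus exactly $10/7$, $7/6$ and $57/56$. An excess below one percent requires $N\ge27$.

Polynomials are nevertheless efficient at a given jerk. For $k=1$, projecting $s$ on the odd polynomials that vanish at $s=1$ gives $a\propto s-P'_{N-1}(s)/P'_{N-1}(1)$. Its largest jerk is $S\sim3dN^2/T^3$. By Eq. (3), the least relative excess of any protocol with that jerk is asymptotic to $12d/(ST^3)\sim4/N^2$. Asymptotically, no other ansatz with the same jerk can reduce the excess by more than a factor $3/2$.

#### 2. Minimum time

Here $t_1=T_*/2$ and $\kappa=4/T_*$. For the usual six conditions, Theorem 2 gives

$$
\frac{T_N}{T_*}=1+\frac{8+\pi^2/3}{N^2}+o(N^{-2}).
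$$

For $N=7,11,15,19,\dots$ the problem can be solved exactly. Put $L=(N+1)/2$ and let $s_i$ be the zeros of $P_L'$. Then

$$
\Big(\frac{T_*}{T_N}\Big)^2=\frac{2}{L(L+1)}\sum_i\frac{|s_i|}{P_L(s_i)^2}. \tag{13}
$$

For example, $(T_*/T_7)^2=7\sqrt{21}/45$.

To prove Eq. (13), normalize $a$ so that the constraint is $|a|\le1$. Then $(T_*/T)^2=\int sa\,ds$. Gauss–Lobatto quadrature on the nodes $\pm1$ and $s_i$ is exact for $sa$, and $a(\pm1)=0$. The right side of Eq. (13) is therefore an upper bound. It is attained by any admissible $a$ with $a(s_i)=\operatorname{sgn}s_i$.

To construct one, write $P_L'(s)=sQ(y)$, where $Q\propto P_{L/2-1}^{(1,1/2)}(2y-1)$. Put $\Omega(y)=(1-y)Q(y)^2$. Let $I(y)$ be the Hermite interpolant of $y^{-1/2}$ at the zeros of $\Omega$, counted with multiplicity. The odd polynomial

$$
a(s)=s\,\big[I(y)-Q(y)^2/Q(1)^2\big]
$$

has degree at most $N-2$ and takes the required values at $s_i$ and $\pm1$. It remains to show that $|a|\le1$.

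Interpolating under the integral sign in $y^{-1/2}=\frac2\pi\int_0^\infty(y+\xi^2)^{-1}d\xi$ gives, for $0<s\le1$,

$$
0\le1-sI(y)=\frac{2s}\pi\int_0^\infty\frac{\Omega(y)}{\Omega(-\xi^2)}\,\frac{d\xi}{y+\xi^2}\le\frac{\Omega(y)}{\Omega(0)} .
$$

The polynomial $(-1)^jP_j^{(1,1/2)}$ is a nonnegative combination of the $(-1)^iP_i^{(1,0)}$ [20]. Each of the latter equals 1 at $y=0$ and satisfies $\sqrt{1-y}\,|P_i^{(1,0)}(2y-1)|\le1$ [15, Theorem 7.2]. Hence $\Omega(y)\le\Omega(0)$, and $0\le sI\le1$. Finally, $|Q(y)|\le|Q(1)|$ [15, Theorem 7.32.1]. Together these bounds give $|a|\le1$.

## V. Spin rotation with transverse relaxation

We measure time in units of the transverse relaxation time. For a rotation in a fixed plane under the field $B(t)$, the polar angle $\theta$ and spin length $r$ obey [7,12]

$$
\dot\theta=B-\sin\theta\cos\theta,\qquad \frac{d\ln r}{dt}=-\sin^2\theta .
$$

The task is to go from $(\theta,r)=(0,1)$ to $(\theta_f,r_f)$, with $\pi/2\le\theta_f\le\pi$, at the least cost $E=\frac12\int B^2dt$. The final length imposes

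$$
\int_0^T\sin^2\theta\,dt=A,\qquad A=-\ln r_f,
$$

which requires $0<A<T$.

The benchmark of Refs. [7,12] leaves the duration free. That duration diverges and is regularized by displacing the end angles. Fixed-time extremals of dissipative two-level systems have been studied with elliptic functions [21]. Theorem 1 needs a global optimum with exact end values, which we obtain by the classical device of completing a square.

### A. Energy minimization by OCT

For $\alpha,\beta\ge0$, define

$$
W(\theta)=\alpha\cos^2\theta+\beta\sin^2\theta+\sin^2\theta\cos^2\theta,
$$

$$
\mathcal D(\alpha,\beta)=\int_0^{\theta_f}\sqrt W\,d\theta+\tfrac12\sin^2\theta_f-\tfrac12\alpha(T-A)-\tfrac12\beta A .
$$

Every path from 0 to $\theta_f$, monotone or not, satisfies

$$
E+\frac{\beta-\alpha}2\Big(\int_0^T\sin^2\theta\,dt-A\Big)=\mathcal D(\alpha,\beta)+\frac12\big\|\dot\theta-\sqrt{W(\theta)}\big\|^2 . \tag{14}
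$$

The function $\mathcal D$ is continuous and tends to $-\infty$ as $\alpha+\beta\to\infty$, so it has a maximum. Its inward derivative is $+\infty$ on the edge $\alpha=0$, because $\int\cos^2\theta\,W^{-1/2}d\theta$ diverges at $\theta=0$. The same holds on the edge $\beta=0$, where the divergence occurs at $\theta=\pi/2$. The maximum therefore has $\alpha,\beta>0$, and stationarity gives

$$
\int_0^{\theta_f}\frac{d\theta}{\sqrt W}=T,\qquad \int_0^{\theta_f}\frac{\sin^2\theta\,d\theta}{\sqrt W}=A . \tag{15}
$$

The solution of $\dot\theta_*=\sqrt{W(\theta_*)}$ with $\theta_*(0)=0$ thus meets all the constraints. By Eq. (14) it is the unique global optimum, and $E_*=\max\mathcal D$.

Since $\sqrt W$ is Lipschitz, Gronwall's lemma gives $\|\dot\theta-\dot\theta_*\|\le C\|\dot\theta-\sqrt{W(\theta)}\|$. Equation (14) then implies Eq. (1). Theorem 1 therefore applies, with $m=M=1$, on the whole reachable range $e^{-T}<r_f<1$.

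In both cases below, we require $B$ and its first $k-1$ derivatives to vanish at the ends. This is equivalent to $\dot\theta=\dots=\theta^{(k)}=0$ there.

### B. Case I: rotation to the equator

For $\theta_f=\pi/2$, the optimal field has end values $\sqrt\alpha$ and $\sqrt\beta$, determined by Eq. (15). Hence

$$
E_N-E_*\sim\frac{k^2T(\alpha+\beta)}{2N^2},\qquad E^S-E_*\sim\frac{\alpha^{3/2}+\beta^{3/2}}{6S}.
$$

The free-time benchmark $1/(1-r_f^2)$ equals the boundary value $\mathcal D(0,1/\sinh^2A)$. It is therefore strictly below $E_*$ at every finite duration.

### C. Case II: spin inversion

For $\theta_f=\pi$, both end values equal $\sqrt\alpha$, and

$$
E_N-E_*\sim\frac{k^2T\alpha}{N^2},\qquad E^S-E_*\sim\frac{\alpha^{3/2}}{3S}.
$$

The benchmark $(1+r_f)/(1-r_f)$ equals $\mathcal D(0,1/\sinh^2(A/2))$ and is again unattainable in finite time. In both cases, part of the excess over the free-time benchmark is due to the finite duration, and no choice of ansatz can remove it.

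## VI. Conclusion

We have found the sharp leading gap between inverse engineering and optimal control when all boundary conditions are enforced. For energy costs, the polynomial gap scales as $k^2/N^2$, with a constant set by the end jumps of the optimum. An explicit boundary layer attains the least leading excess allowed by a given slew rate. For time minimization, each end and the switch add separate, explicit delays of order $1/N^2$. For transport, Eqs. (12) and (13) give the optimum at finite degree.

The asymptotic laws hold at fixed physical parameters and fixed $k$, and we have not bounded the degree at which they become accurate in the nonlinear examples. Theorem 2 covers one switch and a control that is continuous at the ends. Several switches and higher-order end conditions remain to be treated.
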